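\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Zthm}{Theorem \ref{Zmain}}
\newtheorem*{Gthm}{Theorem \ref{Gmain}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\htop}{h_{top}(X)}

\begin{document}

\title[A short proof of the extender set inequalities]{A short proof of the extender set inequalities for measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Ramos and Pavlov showed that if a word $v$ can always be replaced by a word $w$ in a $\Z$-subshift $X$ of positive entropy, then $\mu(v)\le\mu(w)e^{\htop(|w|-|v|)}$ for every measure of maximal entropy $\mu$. We prove this by double counting words with one marked occurrence. The proof needs no analysis of overlaps, no ergodic theorem and no assumption on the entropy. The same count gives the companion inequality for words of equal shape over any countable amenable group, without tilings.
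\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of two inequalities satisfied by the measures of maximal entropy of an arbitrary subshift. Both concern a pair of words $v,w$ such that writing $w$ in place of an occurrence of $v$ never takes a point out of the subshift $X$. In terms of extender sets (defined in Section~\ref{defs}), this condition reads $E_X(v)\subseteq E_X(w)$.

Over $\Z$ the two words may have different lengths.

\begin{Zthm}
Let $X$ be a $\Z$-subshift, $\mu$ a measure of maximal entropy of $X$, and $v,w\in L(X)$. If $E_X(v)\subseteq E_X(w)$, then
\[
\mu(v)\le\mu(w)e^{\htop(|w|-|v|)}.
\]
\end{Zthm}

For $\htop>0$ this is the main theorem of Garc\'ia-Ramos and Pavlov \cite[Theorem 3.11]{GRP}, who applied it to synchronized and $S$-gap subshifts. Over other groups, the words are required to have the same shape.

\begin{Gthm}
Let $\G$ be a countable amenable group, $X$ a $\G$-subshift, $\mu$ a measure of maximal entropy of $X$, $F\Subset\G$, and $v,w\in\A^F$. If $E_X(v)\subseteq E_X(w)$, then
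\[
\mu(v)\le\mu(w).
\]
\end{Gthm}

The case of equal extender sets is due to Meyerovitch \cite{M} for $\Z^d$, and was extended to sofic groups by Barbieri and Meyerovitch \cite{BM}. The inequality was stated in \cite[Theorem 4.4]{GRP} for finitely generated torsion-free $\G$. Hedges \cite{H} pointed out that the argument there relies on a finite-index claim which holds in $\Z^d$ but not in general. Using tilings, he proved the inequality for all countable amenable groups. The papers \cite{M,BM,H} also treat equilibrium states, which we do not consider.

We keep the overall strategy of \cite{GRP}: if $v$ were too frequent, then making $\varepsilon n$ replacements in words of length $n$ would produce more words than the language contains. In \cite{GRP} and \cite{H} one chooses a \emph{set} of occurrences to replace, so the replacements must be kept from interfering with each other. Over $\Z$, this takes a notion of one word ``respecting the transition'' to another, four lemmas about it, and a partition of $[v]$, up to a null set, into cylinders of longer words with that property.

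We instead replace a single occurrence and count again before the next replacement. The objects counted are words with one marked occurrence, and on these the map $a\underline{v}b\mapsto a\underline{w}b$ is injective however $v$ and $w$ overlap. We also keep track of only one statistic, a linear combination of the numbers of occurrences of $v$ and $w$. Its mean is known for any invariant measure, so we need neither the ergodic decomposition nor the pointwise ergodic and Shannon--McMillan--Breiman theorems.

Double counting a single local change is a classical device, known in combinatorics as the switching method (see \cite{FM}). Kesten \cite{K} and Madras \cite{Ma} used it, with specially chosen patterns of different sizes, to prove ratio limit theorems for self-avoiding walks and lattice clusters. Our contribution is to apply it to arbitrary pairs $v,w$, through the iteration in Proposition~\ref{Zcount}.

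Section~\ref{defs} fixes notation and proves the one entropy estimate we need. Section~\ref{zsec} treats $\Z$-subshifts, and Section~\ref{gsec} treats $\G$-subshifts.

\section{General definitions and preliminaries}\label{defs}

Let $\A$ be a finite alphabet and $\G$ a countable amenable group. The notation $F\Subset\G$ means that $F$ is a nonempty finite subset. A \textbf{F\o lner sequence} consists of sets $F_n\Subset\G$ with $|KF_n\,\triangle\,F_n|/|F_n|\to0$ for all $K\Subset\G$. When $\G$ is infinite, this forces $|F_n|\to\infty$.

The group acts on $\A^\G$ by $(\sigma_gx)_i=x_{ig}$. (Relabelling coordinates by $i\mapsto i^{-1}$ gives the other usual convention.) A \textbf{$\G$-subshift} is a nonempty closed invariant set $X\subseteq\A^\G$, and $L_F(X)=\{x_F:x\in X\}$ is its set of \textbf{words of shape $F$}. The \textbf{cylinder set} and \textbf{extender set} of $v\in\A^F$ are
\[
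[v]=\{x\in X:x_F=v\},\qquad E_X(v)=\{x_{F^c}:x\in[v]\}.
\]

For $\G=\Z$ we put $L_n(X)=L_{[0,n)}(X)$ and $L(X)=\bigcup_{n\ge1}L_n(X)$, and $|v|$ denotes the length of $v$. Here we regard $E_X(v)$ as the set of pairs $(y,z)$ of a left-infinite and a right-infinite sequence with $yvz\in X$, so that words of different lengths can be compared.

All measures are invariant Borel probability measures on $X$, and $\mu(v)$ means $\mu([v])$. With $H_\mu(F)=-\sum_{u\in L_F(X)}\mu(u)\log\mu(u)$, the \textbf{topological entropy} of $X$ and the \textbf{entropy} of $\mu$ are
\[
\htop=\lim_{n\to\infty}\frac{\log|L_{F_n}(X)|}{|F_n|},\qquad
h_\mu(X)=\lim_{n\to\infty}\frac{H_\mu(F_n)}{|F_n|}.
\]
Both limits exist and are the same for every F\o lner sequence \cite{KL}. We call $\mu$ a \textbf{measure of maximal entropy} if $h_\mu(X)=\htop$.

Maximality of entropy enters only through the following lemma. Its proof combines Markov's inequality with a standard estimate (compare \cite[Proposition 4.4]{C}).

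\begin{lemma}\label{large}
Let $\G$ be infinite, $\{F_n\}$ a F\o lner sequence, and $\mu$ a measure of maximal entropy of a $\G$-subshift $X$. Suppose that $f_n:L_{F_n}(X)\to\mathbb{R}$ satisfy $f_n\le|F_n|$ and
\[
\frac1{|F_n|}\sum_{u\in L_{F_n}(X)}\mu(u)f_n(u)\to\alpha>0.
\]
Then the sets $S_n=\{u\in L_{F_n}(X):f_n(u)>\alpha|F_n|/2\}$ satisfy
\[
\frac{\log|S_n|}{|F_n|}\to\htop.
\]
\end{lemma}

\begin{proof}
Let $p_n=\sum_{u\in S_n}\mu(u)$. The mean of $f_n$ is at most $(p_n+\alpha/2)|F_n|$, so $\liminf p_n\ge\alpha/2$. Conditioning on whether or not $u\in S_n$ gives
\[
H_\mu(F_n)\le\log2+p_n\log|S_n|+(1-p_n)\log|L_{F_n}(X)|.
\]
Hence
\[
0\le p_n\bigl(\log|L_{F_n}(X)|-\log|S_n|\bigr)\le\log2+\log|L_{F_n}(X)|-H_\mu(F_n).
\]
The right-hand side is $o(|F_n|)$ because $h_\mu(X)=\htop$. Since $\liminf p_n>0$, the lemma follows.
\end{proof}

\section{Results on $\Z$-subshifts}\label{zsec}

Let $X$ be a $\Z$-subshift, and let $v,w\in L(X)$ satisfy $E_X(v)\subseteq E_X(w)$. Below, $a$ and $b$ denote finite, possibly empty, words. Extending $avb$ to a point of $X$ shows that
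\begin{equation}\label{legal}
avb\in L(X)\ \Longrightarrow\ awb\in L(X).
\end{equation}

Let $N_v(u)$ be the number of occurrences of $v$ in $u$, overlapping or not. Equivalently, it is the number of pairs $(a,b)$ with $u=avb$. Given $\kappa>0$, put
\begin{equation}\label{notation}
d=|w|-|v|,\qquad f(u)=N_v(u)-\kappa N_w(u),\qquad C=2|v|+2\kappa|w|.
\end{equation}
Fewer than $2|v|$ occurrences of $v$ in $avb$ meet the displayed $v$. The others lie inside $a$ or $b$, and so are also present in $awb$. Thus $N_v(awb)\ge N_v(avb)-2|v|$. By symmetry $N_w(awb)\le N_w(avb)+2|w|$, and therefore
\begin{equation}\label{change}
f(awb)\ge f(avb)-C.
\end{equation}

\begin{proposition}\label{Zcount}
For every $\kappa>0$ and all integers $n\ge1$, $k\ge0$ with $n+kd\ge1$,
\[
\kappa^k\,\bigl|\{u\in L_n(X):f(u)>Ck\}\bigr|\le(n+kd)\,|L_{n+kd}(X)|.
\]
\end{proposition}

\begin{proof}
For $0\le j\le k$, define
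\[
T_j=\{u\in L_{n+jd}(X):f(u)>C(k-j)\},\qquad M_j=\sum_{u\in T_j}N_v(u).
\]
Every word $u$ in one of these sets has $f(u)>0$, that is, $N_v(u)>\kappa N_w(u)\ge0$.

Let $j<k$. By \eqref{legal} and \eqref{change}, $avb\in T_j$ implies $awb\in T_{j+1}$. Consequently
\begin{align*}
M_j&=|\{(a,b):avb\in T_j\}|\\
&\le|\{(a,b):awb\in T_{j+1}\}|=\sum_{u\in T_{j+1}}N_w(u)\le\kappa^{-1}M_{j+1}.
\end{align*}
It follows that $\kappa^k|T_0|\le\kappa^kM_0\le M_k\le(n+kd)|L_{n+kd}(X)|$.
\end{proof}

The theorem now follows by taking $k$ proportional to $n$.

\begin{theorem}\label{Zmain}
Let $X$ be a $\Z$-subshift, $\mu$ a measure of maximal entropy of $X$, and $v,w\in L(X)$. If $E_X(v)\subseteq E_X(w)$, then
\[
\mu(v)\le\mu(w)e^{\htop(|w|-|v|)}.
\]
\end{theorem}

\begin{proof}
Write $h=\htop$ and $d=|w|-|v|$. If the inequality fails, we can choose $\kappa>e^{hd}$ with $\alpha:=\mu(v)-\kappa\mu(w)>0$. Define $f$ and $C$ by \eqref{notation}. Then $f\le n$ on $L_n(X)$, and for large $n$ the invariance of $\mu$ gives
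\[
\sum_{u\in L_n(X)}\mu(u)f(u)=(n-|v|+1)\mu(v)-\kappa(n-|w|+1)\mu(w)=\alpha n+O(1).
\]
By Lemma~\ref{large}, the sets $S_n=\{u\in L_n(X):f(u)>\alpha n/2\}$ satisfy $\frac1n\log|S_n|\to h$.

Let $\varepsilon=\alpha/(2C)$, $k_n=\lfloor\varepsilon n\rfloor$ and $m_n=n+k_nd$. Since $\varepsilon\le1/(4|v|)$ and $d>-|v|$, we have $m_n\ge3n/4$. Since $Ck_n\le\alpha n/2$, Proposition~\ref{Zcount} gives
\[
\kappa^{k_n}|S_n|\le m_n|L_{m_n}(X)|.
\]
Take logarithms, divide by $n$, and use $m_n/n\to1+\varepsilon d$ to obtain
\[
\varepsilon\log\kappa+h\le(1+\varepsilon d)h.
\]
Thus $\log\kappa\le hd$, contrary to the choice of $\kappa$.
\end{proof}

Applying the theorem in both directions gives the identity used for synchronized subshifts in \cite{GRP}.

\begin{corollary}
Let $X$ be a $\Z$-subshift, $\mu$ a measure of maximal entropy of $X$, and $v,w\in L(X)$. If $E_X(v)=E_X(w)$, then $\mu(v)=\mu(w)e^{\htop(|w|-|v|)}$.
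\end{corollary}

\begin{remark}
Different replacements are allowed to produce the same word. For $v=000$ and $w=0$, all $n-2$ replacements in $0^n$ produce $0^{n-2}$. They correspond to different pairs $(a,b)$, and only these pairs are compared in Proposition~\ref{Zcount}.
\end{remark}

\section{$\G$-subshifts}\label{gsec}

The argument for groups is the case $d=0$ of the one above, with intervals replaced by F\o lner sets. Let $X$ be a $\G$-subshift, and let $v,w\in\A^F$ satisfy $E_X(v)\subseteq E_X(w)$. Fix a F\o lner sequence $\{F_n\}$ and put
\[
I_n=\{g\in\G:Fg\subseteq F_n\}=\bigcap_{i\in F}i^{-1}F_n.
\]
Then $|I_n|\le|F_n|$, and $|I_n|/|F_n|\to1$ by the F\o lner property. We say that $v$ \textbf{occurs at $g\in I_n$} in $u\in L_{F_n}(X)$ if $u_{ig}=v_i$ for all $i\in F$, and we let $N_v(u)$ be the number of such $g$. Given $\kappa>0$, put
\begin{equation}\label{Gnotation}
f_n(u)=N_v(u)-\kappa N_w(u),\qquad C=(1+\kappa)|F|^2.
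\end{equation}

Suppose that $v$ occurs at $g$ in $u$, and let $u^g$ be the word obtained by writing $w$ there instead. If $x\in X$ extends $u$, then $\sigma_gx\in[v]$, and the hypothesis on extender sets shows that $u^g\in L_{F_n}(X)$. An occurrence of $v$ or $w$ at $g'$ can be created or destroyed only if $Fg'$ meets $Fg$, that is, if $g'\in F^{-1}Fg$. Therefore
\begin{equation}\label{Gchange}
f_n(u^g)\ge f_n(u)-C.
\end{equation}

\begin{proposition}\label{Gcount}
For every $\kappa>0$, every $n$, and every integer $k\ge0$,
\[
\kappa^k\,\bigl|\{u\in L_{F_n}(X):f_n(u)>Ck\}\bigr|\le|F_n|\,|L_{F_n}(X)|.
\]
\end{proposition}

\begin{proof}
For $0\le j\le k$, let $T_j=\{u\in L_{F_n}(X):f_n(u)>C(k-j)\}$ and $M_j=\sum_{u\in T_j}N_v(u)$. On each $T_j$ we have $N_v>\kappa N_w\ge0$.

Let $j<k$. The number $M_j$ counts pairs $(u,g)$ with $u\in T_j$ and $v$ occurring at $g$ in $u$. For such a pair, $u^g\in T_{j+1}$ by \eqref{Gchange}, and $w$ occurs at $g$ in $u^g$. The map $(u,g)\mapsto(u^g,g)$ is injective, since writing $v$ back at $g$ recovers $u$. Hence
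\[
M_j\le\sum_{u\in T_{j+1}}N_w(u)\le\kappa^{-1}M_{j+1},
\]
and so $\kappa^k|T_0|\le\kappa^kM_0\le M_k\le|F_n|\,|L_{F_n}(X)|$.
\end{proof}

\begin{theorem}\label{Gmain}
Let $\G$ be a countable amenable group, $X$ a $\G$-subshift, $\mu$ a measure of maximal entropy of $X$, $F\Subset\G$, and $v,w\in\A^F$. If $E_X(v)\subseteq E_X(w)$, then
\[
\mu(v)\le\mu(w).
\]
\end{theorem}

\begin{proof}
If $\G$ is finite, then $\mu$ is uniform on $X$ and replacement injects $[v]$ into $[w]$. So let $\G$ be infinite, and suppose that $\mu(v)>\mu(w)$. Choose $\kappa>1$ with $\alpha:=\mu(v)-\kappa\mu(w)>0$, and define $f_n$ and $C$ by \eqref{Gnotation}. Then $f_n\le|F_n|$, and by invariance
\[
\sum_{u\in L_{F_n}(X)}\mu(u)f_n(u)=\alpha|I_n|,
\]
so Lemma~\ref{large} applies. Let $S_n$ be as in that lemma, $\varepsilon=\alpha/(2C)$, and $k_n=\lfloor\varepsilon|F_n|\rfloor$. Proposition~\ref{Gcount} gives
\[
\kappa^{k_n}|S_n|\le|F_n|\,|L_{F_n}(X)|.
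\]
Taking logarithms, dividing by $|F_n|$ and letting $n\to\infty$, we get $\varepsilon\log\kappa+\htop\le\htop$. This contradicts $\kappa>1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM} S. Barbieri and T. Meyerovitch, \emph{The Lanford--Ruelle theorem for actions of sofic groups}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2112.02334.

\bibitem{C} V. Climenhaga, \emph{Maximizing entropy for power-free languages}, arXiv:2507.18779.

\bibitem{FM} V. Fack and B. D. McKay, \emph{A generalized switching method for combinatorial estimation}, Australas. J. Combin. \textbf{39} (2007).

\bibitem{GRP} F. Garc\'ia-Ramos and R. Pavlov, \emph{Extender sets and measures of maximal entropy for subshifts}, J. Lond. Math. Soc. (2) \textbf{100} (2019); arXiv:1808.09486.

\bibitem{H} C. E. Hedges, \emph{Bounds for equilibrium states on amenable group subshifts}, Ergodic Theory Dynam. Systems (2025), doi:10.1017/etds.2024.133; arXiv:2401.13878.

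\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{K} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem{Ma} N. Madras, \emph{A pattern theorem for lattice clusters}, Ann. Comb. \textbf{3} (1999), 357--384; arXiv:math/9902161.

\bibitem{M} T. Meyerovitch, \emph{Gibbs and equilibrium measures for some families of subshifts}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 934--953; arXiv:0903.1426.

\end{thebibliography}

\end{document}
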